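# Asymptotic Expansion and New Lower Bounds for the Monomer-Dimer Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedland and Peled gave an explicit lower bound for the entropy $\lambda_d(p)$ of the monomer-dimer covers of $\mathbb Z^d$ with dimer density $p$. We show that the error of this bound has an asymptotic expansion to all orders in $1/d$, uniformly in $p\in[0,1]$. This proves the expansion of the dimer entropy conjectured by Federbush. We also give a new lower bound on $\lambda_d(p)$ for each $d\ge3$. It raises the best lower bound for the dimer entropy of the cubic lattice from $0.441075$ to $0.4462$.

## 1. Introduction

The monomer-dimer problem asks for the exponential growth rate of the number of ways to cover a large box in $\mathbb Z^d$ by single points (monomers) and pairs of adjacent points (dimers). No closed formula is known for $d\ge3$, even when there are no monomers. In this paper we sharpen the entropy bounds of Friedland and Peled [FP], and their later improvements, both in fixed dimension and as $d\to\infty$.

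Hammersley [Ha] proved the following. Let the sides of a box of volume $V$ tend to infinity, and let $2k/V\to p\in[0,1]$. Then the number of tilings of the box with exactly $k$ dimers is $e^{(\lambda_d(p)+o(1))V}$, where $\lambda_d$ is continuous and concave on $[0,1]$. The *dimer entropy* is $\tilde h_d=\lambda_d(1)$, and the *monomer-dimer entropy* is $h_d=\max_p\lambda_d(p)$. Theorem 5.2 of [FP] states that
$$\lambda_d(p)\ge F_d(p):=\tfrac12\bigl(p\log 2d-p\log p-2(1-p)\log(1-p)-p\bigr).$$
Gurvits [Gu] improved this to
$$\lambda_d(p_0)\ge F_d(p_0)-\frac12\int_0^{p_0}\log\Bigl(1-\frac p{2d}\Bigr)dp. \tag{1.1}$$
For $p_0=1$ this is Schrijver's bound [Sch], which gives $\tilde h_3\ge0.440075$.

Csikvári [Cs] showed that short cycles make (1.1) strict and obtained $\tilde h_3\ge0.441075$. This is the record listed in the recent paper [He], which also mentions an unverified computation suggesting $0.44285$. The upper bound $\tilde h_3\le0.457547$ of Lundow [Lu] was lowered to $0.452130$ in [He], and a further computation [Hu] reports $0.452010$. The tensor network estimate is $0.44988$ [VVV]. The constants $h_2$ and $h_3$ are known far more accurately [GK, ACH], so the main difficulty lies near $p=1$.

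For large $d$, Minc [Mi] proved $F_d(1)\le\tilde h_d\le\frac1{4d}\log (2d)!$. These bounds differ by about $\frac{\log d}{8d}$. Using a formal cluster expansion, Federbush [Fe] predicted a complete asymptotic series
$$\tilde h_d\sim\frac12\log2d-\frac12+\frac1{8d}+\frac5{96d^2}+\frac5{64d^3}+\cdots. \tag{1.2}$$
Federbush and Friedland [FF] extended the prediction to $\lambda_d(p)$, and Butera, Federbush and Pernici [BFP] computed ten coefficients of (1.2). To our knowledge, no upper bound matching even the term $\frac1{8d}$ has been proved before.

Our first result (Theorem 3.3) improves (1.1) for every $d\ge3$ and $p_0>0$. It yields
$$\tilde h_3>0.4462, \tag{1.3}$$
and the only numerical work needed is to evaluate an elementary function at thirteen points. Our second result (Theorem 5.2) is that there are polynomials $c_k$ such that, for every $n$,
$$\lambda_d(p)=F_d(p)+\sum_{k=1}^n\frac{c_k(p)}{d^k}+O(d^{-n-1})\quad\text{uniformly in }p\in[0,1]. \tag{1.4}$$
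The $c_k$ are the predicted ones (Theorem 6.1), so (1.2) holds to all orders. We do not make the constants in (1.4) explicit, and we do not improve the upper bound on $\tilde h_3$.

The proof of (1.3) starts, as in [Cs], from the path identity of Heilmann and Lieb [HL]. We estimate the contribution of squares by reflection positivity, a form of the hidden symmetry used in [FP], and that of hexagons by further applications of the path identity.

The proof of (1.4) uses the spin representation and the infrared bound of Salmhofer and Seiler [SS], who showed that the mean field value of the condensate is exact as $d\to\infty$. The general plan of combining an infrared bound with exact identities among correlations goes back to the treatment of the plane rotator in [BFLLS]. Our main additional step is to control all higher correlations by the two-point function, using the location of the zeros of the partition function.

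Section 2 expresses $\lambda_d(p)$ through partition functions on a torus. Section 3 proves the lower bound. Section 4 contains the correlation estimates, Section 5 proves the expansion, and Section 6 identifies its coefficients. Section 7 derives (1.3).

## 2. Monomer-Dimer Partition Functions on a Torus

For a finite graph $G$ with complex vertex weights $\mathbf x=(x_v)$, let $Z(G;\mathbf x)$ be the sum, over all matchings of $G$, of the product of the weights of the uncovered vertices. When all weights equal $x$ we write $Z(G)$. We use three results of Heilmann and Lieb.

**Theorem 2.1** [HL].

(a) *If $\operatorname{Re}x_v>0$ for all $v$, then $Z(G;\mathbf x)\ne0$.*

(b) *If $G$ has $2n$ vertices and maximum degree $q\ge2$, then $Z(G)=\prod_{i=1}^n(x^2+\gamma_i)$ with $0\le\gamma_i\le4(q-1)$.*

(c) *For distinct vertices $u,v$,*
$$Z(G)Z(G-u-v)-Z(G-u)Z(G-v)=\sum_Q(-1)^{\#Q}Z(G-Q)^2,$$
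*where $Q$ runs over the self-avoiding paths from $u$ to $v$ and $\#Q$ is the number of vertices of $Q$.*

Let $d\ge2$, $q:=2d$ and $x>0$. Let $T$ be the nearest neighbor graph of $(\mathbb Z/L\mathbb Z)^d$, with $L\ge8$ even. Put $\varepsilon_v=1$ on its even vertices and $\varepsilon_v=-1$ on its odd vertices. For a vertex set $S$ define
$$z(S):=Z(T-S)/Z(T),$$
so that $0<z(S)\le x^{-\#S}$. We write $S+v$ for $S\cup\{v\}$. Inside $z$, a path or a cycle stands for its vertex set.

By symmetry, $z$ has the same value $m$ on all single vertices and the same value $a$ on all edges. Choose a matching with probability proportional to its weight. Then $a$ is the probability that a given edge is a dimer, and the expected dimer density $p\in(0,1)$ satisfies
$$p=qa,\qquad 1-p=xm. \tag{2.1}$$
For $v\notin S$, splitting the matchings of $T-S$ according to what covers $v$ gives
$$z(S)=x\,z(S+v)+\sum_{w\sim v,\ w\notin S}z(S+v+w). \tag{2.2}$$
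For distinct $u,v\notin S$, Theorem 2.1(c) gives
$$z(S)z(S+u+v)-z(S+u)z(S+v)=-\varepsilon_u\varepsilon_v\sum_Qz(S\cup Q)^2, \tag{2.3}$$
summed over the paths from $u$ to $v$ in $T-S$. Taking $S=\emptyset$ and $u\sim v$, we obtain the identity used in [Cs]:
$$m^2=a(1-a)-\Lambda,\qquad \Lambda:=\sum_Cz(C)^2, \tag{2.4}$$
where $C$ runs over the cycles containing a given edge.

The next proposition is essentially known [ACH, Cs].

**Proposition 2.2.** *For fixed $x$, the quantities $p,a,m$ converge as $L\to\infty$. The limiting map $x\mapsto p$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$. Regarding the limits of $a$ and $m$ as functions of $p$, we have*
$$\lambda_d(p_0)=F_d(p_0)+\frac12\int_0^{p_0}\log\frac a{m^2}\,dp,\qquad p_0\in[0,1]. \tag{2.5}$$

**Proof.** A tiling of the cube of side $L$ is a matching of $T$. Unwrapping the dimers that cross the boundary injects the matchings of $T$ into the tilings of the cube of side $L+1$, and preserves the number of dimers. Hence by Hammersley's theorem
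$$\Pi_L(x):=L^{-d}\log Z(T)\longrightarrow\Pi(x):=\max_{0\le p\le1}\bigl(\lambda_d(p)+(1-p)\log x\bigr). \tag{2.6}$$
By Theorem 2.1(b), the $\Pi_L$ extend to locally uniformly bounded analytic functions on $\operatorname{Re}x>0$. By Vitali's theorem $\Pi$ is analytic and $1-p=x\Pi_L'(x)\to x\Pi'(x)$. So $a$ and $m$ converge by (2.1).

On $T$, the density $p=\frac1n\sum_i\gamma_i/(x^2+\gamma_i)$ is decreasing in $x$ and at most $4q/x^2$. Also $1-p\le x/2$, because $m\le1/2$ by (2.4). The limit $p(x)$ is therefore analytic and nonincreasing, with limits $1$ at $0$ and $0$ at $\infty$. Thus it is a decreasing bijection.

Since $\Pi$ is differentiable, the maximum in (2.6) is attained exactly at $p(x)$. Hence $\lambda_d'(p)=\log x=\log((1-p)/m)$ wherever the derivative exists. On the other hand $F_d'(p)=\frac12\log((1-p)^2/a)$. A continuous concave function is the integral of its derivative, and $\lambda_d(0)=F_d(0)=0$. This proves (2.5). ∎

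## 3. Lower Bounds Using Squares and Hexagons

Discarding $\Lambda$ in (2.4) gives (1.1), so our task is to bound $\Lambda$ from below. In this section $d\ge3$ and we work on $T$. Put
$$r:=2d-2,\qquad b:=\frac{3r}{r+2},$$
and let $g=g(p)$ be the positive solution of
$$\frac1g-g=\frac{2d}p-2=\frac1a-2. \tag{3.1}$$
The right side is at least $r$, so $g<1/r\le1/4$. Let $s$ be the value of $z$ on a unit square.

**Lemma 3.1.** $s\ge ag$.

**Proof.** Let $\theta$ be the reflection $v_1\mapsto1-v_1$ of $T$. It exchanges the half $T_+=\{1\le v_1\le L/2\}$ with its complement $T_-$. The edges joining the halves are $\{v,\theta v\}$, where $v$ runs over the set $B$ of vertices with $v_1\in\{1,L/2\}$.

For $X\subseteq B$ put $W(X):=Z(T_+-X)$, and let $e\subseteq B$ be a pair of adjacent vertices. Classify matchings by their dimers joining the halves. With $X$ running over the subsets of $B\setminus e$, we get
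$$\sum_XW(X)W(X\cup e)=aZ(T),\qquad \sum_XW(X\cup e)^2=sZ(T),$$
$$\sum_XW(X)^2=(1-2a+s)Z(T).$$
The last identity is inclusion-exclusion for the event that neither vertex of $e$ is matched to its mirror image. The Cauchy–Schwarz inequality gives $a^2\le s(1-2a+s)$, that is, $\frac as-\frac sa\le\frac1a-2$. Comparison with (3.1) proves the lemma. ∎

**Lemma 3.2.** *There are $t,y>0$ such that*
$$\Lambda\ge r(s^2+brt^2), \tag{3.2}$$
$$y^2\le t(s-t), \tag{3.3}$$
$$rmy\ge a^2-\Lambda/r-(1-p)s. \tag{3.4}$$

**Proof.** Two unit squares with a common edge are bounded by a hexagon. Let $t_1$ and $t_2$ be the values of $z$ on this hexagon when the squares are coplanar and perpendicular, respectively. Let $y_1$ and $y_2$ be the values of $z$ on a unit square together with one further neighbor of a corner, lying respectively in and out of the plane of the square. Set
$$t:=\frac{2t_1+(r-2)t_2}r,\qquad y:=\frac{2y_1+(r-2)y_2}r.$$

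An edge lies in $r$ unit squares, which form $r/2$ coplanar pairs and $r(r-2)/2$ perpendicular pairs. Each of the resulting hexagons has six edges. By edge-transitivity, each edge lies on $3r$ hexagons of the first kind and $3r(r-2)$ of the second. Thus
$$\Lambda\ge rs^2+3r\bigl(t_1^2+(r-2)t_2^2\bigr).$$
The Cauchy–Schwarz inequality gives $r^2t^2\le(r+2)(t_1^2+(r-2)t_2^2)$, and (3.2) follows.

Apply (2.3) with $S$ a unit square and $u,v$ the other two vertices of a hexagon of kind $i$. Keeping only the path consisting of the edge $uv$, we get $st_i-y_i^2\ge t_i^2$. Averaging over $i$ and using convexity gives (3.3).

Finally, let $u,v,w$ be consecutive corners of a unit square, and put $\ell:=z(\{u,v,w\})$. By (2.3) with $S=\{v\}$, the difference $a^2-m\ell$ is the sum of $z(C)^2$ over the cycles containing both $uv$ and $vw$. For fixed $u,v$, the $r$ choices of $w$ give disjoint families of cycles through $uv$, and their sums are equal. Hence $m\ell\ge a^2-\Lambda/r$. Equation (2.2) at the fourth corner reads $\ell=xs+ry$. Multiplying it by $m$ and using (2.1) gives (3.4). ∎

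**Theorem 3.3.** *Let $d\ge3$ and $p_0\in[0,1]$. With $r,b,g$ as above,*
$$\lambda_d(p_0)\ge F_d(p_0)-\frac12\int_0^{p_0}\log\Bigl(1-\frac p{2d}\bigl(1+rg^2+br^2g^4\bigr)\Bigr)dp. \tag{3.5}$$

**Proof.** By (2.4) and Proposition 2.2, it suffices to prove on $T$ that
$$\Lambda\ge ra^2g^2(1+brg^2). \tag{3.6}$$
Suppose that (3.6) fails. Write
$$s=ag(1+\eta brg^2),\qquad t=ag^2\tau,\qquad X:=\frac{my}{a^2g}.$$
Lemma 3.1 gives $\eta\ge0$. By (3.2) and the failure of (3.6) we have $2\eta+\tau^2<1$, and so $0<\tau<1-\eta$.

We first bound $X$ from below. By (3.1), $(1-p)g/a=1-g^2-rg$. Hence (3.4) gives
$$rgX\ge1-g^2-brg^4-(1-g^2-rg)(1+\eta brg^2),$$
and therefore $X\ge1-bg^3-\eta bg(1-rg)$. Since $X^2\ge2X-1$,
$$X^2\ge1-2bg^3-2\eta bg(1-rg). \tag{3.7}$$

For an upper bound, note that $m^2\le a(1-a)=a^2(1+g-g^2)/g$. The function $\tau(1-g\tau)$ increases on $[0,1]$, so $\tau<1-\eta$ implies $\tau(1-g\tau)\le1-g-\eta(1-2g)$. Thus (3.3) gives
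$$X^2\le(1+g-g^2)\,\tau(1-g\tau+\eta brg^2)\le(1+g-g^2)\bigl(1-g-\eta(1-2g-brg^2)\bigr).$$
Now $bg(2-rg)\le b/r\le\frac12\le1-2g$, which shows that $1-2g-brg^2\ge2bg(1-rg)\ge0$. Since $1+g-g^2\ge1$, we conclude that
$$X^2\le1-2g^2+g^3-2\eta bg(1-rg). \tag{3.8}$$

Inequalities (3.7) and (3.8) imply $(2b+1)g\ge2$. This contradicts $b<3$ and $g<1/4$. ∎

## 4. Main Inequalities for Monomer Correlations

Let $\sigma_v$, $v\in T$, be commuting variables with $\sigma_v^2=0$. For an element $A$ of the complex algebra they generate, let $[A]$ be the coefficient of $\prod_v\sigma_v$ in $A$. Expanding the exponential shows that
$$Z(T;\mathbf x)=\Bigl[\exp\Bigl(\sum_vx_v\sigma_v+\sum_{uv}\sigma_u\sigma_v\Bigr)\Bigr],$$
where $uv$ runs over the edges. Define a linear functional by $\langle\prod_{v\in S}\sigma_v\rangle:=z(S)$, and put
$$C(u,v):=\langle\sigma_u\sigma_v\rangle-m^2,\qquad K(u,v):=-\varepsilon_u\varepsilon_vC(u,v).$$
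Then $K(u,u)=m^2$, and all entries of $K$ are nonnegative by (2.3). For $\mathbf k$ in the dual torus let
$$\widehat K(\mathbf k):=\sum_vK(0,v)e^{i\mathbf k\cdot v},\qquad D(\mathbf k):=\frac1d\sum_j\cos k_j,$$
and define $\widehat C$ similarly.

The second bound in (4.1) below is the infrared bound of [SS]. We include a proof, which follows the method of [FSS, FILS].

**Proposition 4.1.** *We have $\sum_vK(0,v)=m/x$ and*
$$|\widehat K(\mathbf k)|\le\min\Bigl\{\frac mx,\ \frac1{q(1-|D(\mathbf k)|)}\Bigr\}. \tag{4.1}$$

**Proof.** Every matching of $T-0$ has one more odd monomer than even monomers. Hence $x\sum_v\varepsilon_v\langle\sigma_0\sigma_v\rangle=-m$. Since $\sum_v\varepsilon_v=0$, this gives the identity, and with it the first bound in (4.1).

For the second bound, take either $\chi_v=1$ for all $v$, or $\chi_v=i\varepsilon_v$ for all $v$. In both cases $\chi_u\chi_v=1$ on edges. For real $\phi=(\phi_v)$ put $\xi_v:=\phi_v-\chi_v\sigma_v$ and $(\Delta\phi)_v:=\sum_{w\sim v}(\phi_v-\phi_w)$. Define
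$$\Phi(\phi):=\Bigl[\exp\Bigl(x\sum_v\sigma_v-\frac12\sum_{uv}(\xi_u-\xi_v)^2\Bigr)\Bigr]=e^{-(\phi,\Delta\phi)/2}\,Z\bigl(T;(x+\chi_v(\Delta\phi)_v)_v\bigr).$$
We claim that $|\Phi(\phi)|\le\Phi(0)$.

Let $\theta,T_\pm,B$ be as in Lemma 3.1, or their images under a symmetry of $T$. For $v\in B$ write
$$e^{-(\xi_v-\xi_{\theta v})^2/2}=\mathbb E\,e^{iN_v\xi_v}e^{-iN_v\xi_{\theta v}},$$
with independent standard normal variables $N_v$. For fixed $(N_v)$, the coefficient extraction factors over the two halves. Since $\chi_{\theta v}=\overline{\chi_v}$, we obtain $\Phi(\phi)=\mathbb E\,H(\phi)\overline{H(\phi\circ\theta)}$, where the random variable $H(\phi)$ depends on $\phi$ only through its restriction to $T_+$. Therefore
$$|\Phi(\phi)|^2\le\Phi(\phi^+)\Phi(\phi^-),$$
where $\phi^\pm$ is the $\theta$-invariant function that agrees with $\phi$ on $T_\pm$.

The function $|\Phi|$ is unchanged by adding constants to $\phi$, and it tends to zero at infinity modulo constants. So it has a maximizer. Choose one with the fewest edges $uv$ such that $\phi_u\ne\phi_v$. If there were such an edge, reflection across it would give two maximizers $\phi^\pm$, one of them with fewer such edges. Hence the maximizer is constant, which proves the claim.

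The matrix $C$ is the Hessian of $\log Z(T;\mathbf x)$ at the constant weight $x$. The second derivative of $\log|\Phi|$ at $0$ is nonpositive. For the two choices of $\chi$ this says that
$$(\Delta\phi,C\Delta\phi)\le(\phi,\Delta\phi),\qquad(\Delta\phi,K\Delta\phi)\le(\phi,\Delta\phi).$$
Taking $\phi_v=\cos(\mathbf k\cdot v)$ with $\mathbf k\neq0$ shows that $\widehat C(\mathbf k)$ and $\widehat K(\mathbf k)$ are at most $1/(q(1-D(\mathbf k)))$. Since $\widehat K(\mathbf k)=-\widehat C(\mathbf k+(\pi,\dots,\pi))$, the second bound follows. ∎

We now center and normalize the variables. Put
$$\psi_v:=\frac{\sigma_v}m-1,\qquad\psi_S:=\prod_{v\in S}\psi_v,\qquad M(S):=\langle\psi_S\rangle,\qquad\kappa(u,v):=\frac{K(u,v)}{m^2}.$$
Then $M(\emptyset)=1$, $M(\{v\})=0$, and $M(\{u,v\})=-\varepsilon_u\varepsilon_v\kappa(u,v)$ for $u\ne v$.

**Lemma 4.2.** *Let $\#S=n\ge1$ and $w\notin S$. Define $R\ge0$ by $R^2=\sum\kappa(u,v)$, summed over ordered pairs of distinct points of $S$. Then, with $0^0=1$,*
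$$|M(S+w)|\le R^{n-1}\sum_{u\in S}\kappa(u,w). \tag{4.2}$$

**Proof.** We first show that for every vertex set $U$,
$$\Bigl\langle\prod_{v\in U}(\zeta_v+\varepsilon_v\psi_v)\Bigr\rangle\ne0\quad\text{if all }\operatorname{Im}\zeta_v>0. \tag{4.3}$$
The left side equals $\prod_{v\in U}(\zeta_v-\varepsilon_v)\cdot Z(T;\mathbf x)/Z(T)$, where
$$x_v=x+\frac{\varepsilon_v}{m(\zeta_v-\varepsilon_v)}\quad(v\in U),\qquad x_v=x\quad(v\notin U).$$
The weights of even vertices have arguments in $(-\pi,0]$, and those of odd vertices have arguments in $[0,\pi)$. Multiply the former by $e^{i\alpha}$ and the latter by $e^{-i\alpha}$. This does not change $Z(T;\mathbf x)$, since every matching has equally many even and odd monomers. For $\alpha$ slightly below $\pi/2$, all the new weights have positive real part. So (4.3) follows from Theorem 2.1(a).

Consider the real polynomials
$$P(\zeta):=\Bigl\langle\prod_{v\in S}(\zeta+\varepsilon_v\psi_v)\Bigr\rangle,\qquad Q(\zeta):=\Bigl\langle\varepsilon_w\psi_w\prod_{v\in S}(\zeta+\varepsilon_v\psi_v)\Bigr\rangle.$$
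By (4.3) the roots $\beta_1,\dots,\beta_n$ of $P$ are real. Since $P(\zeta)=\zeta^n-\frac12R^2\zeta^{n-2}+\cdots$, we have $\sum_j\beta_j^2=R^2$. In particular $|\beta_j|\le R$.

By (4.3) again, $\zeta'P(\zeta)+Q(\zeta)\ne0$ when $\zeta$ and $\zeta'$ lie in the upper half-plane. Hence $\operatorname{Im}(Q/P)\ge0$ there, so the poles of $Q/P$ are simple and have negative residues. Moreover $Q(\zeta)=-\bigl(\sum_{u\in S}\kappa(u,w)\bigr)\zeta^{n-1}+\cdots$. Therefore
$$\frac{Q(\zeta)}{P(\zeta)}=-\sum_j\frac{\rho_j}{\zeta-\beta_j},\qquad\rho_j\ge0,\qquad\sum_j\rho_j=\sum_{u\in S}\kappa(u,w).$$
It follows that $|M(S+w)|=|Q(0)|\le\sum_j\rho_j\prod_{i\ne j}|\beta_i|$, which gives (4.2). ∎

We now pass to $\mathbb Z^d$. For each $d$ and $x$, choose a sequence $L\to\infty$ along which $z(S)$ converges for all finite $S\subset\mathbb Z^d$. We keep the same notation for the limits and regard them as functions of $d$ and $p\in(0,1)$. They are invariant under the symmetries of $\mathbb Z^d$ and satisfy (2.1), (2.2) and (4.2). Put
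$$\mu:=qm^2,\qquad\nu:=M(\{0,\mathbf e_1\})=\frac a{m^2}-1\ge0,\qquad\text{so that}\quad\mu(1+\nu)=p. \tag{4.4}$$

We identify $\mathbb Z^J$ with the span of the first $J$ unit vectors in $\mathbb Z^d$. A *fixed* point or finite set is one that lies in some $\mathbb Z^J$ and does not depend on $d$ or $p$. **In the rest of this section and in Section 5, every $O(\cdot)$ refers to $d\to\infty$ and is uniform in $p\in(0,1)$.** The implied constants may depend on the fixed sets.

**Lemma 4.3.** *If $u,v$ are fixed and differ in exactly $j$ coordinates, then $\kappa(u,v)=O(d^{-j/2})$.*

**Proof.** The orbit of $v-u$ under coordinate permutations has at least $\binom dj$ points. So it suffices to show that $\sum_v\kappa(0,v)^2=O(1)$.

For $p\le1/2$, Proposition 4.1 and Fatou's lemma give $\sum_v\kappa(0,v)\le1/(xm)=1/(1-p)\le2$, which is enough.

For $p\ge1/2$, let $I_d$ be the mean of $(1-|D(\mathbf k)|)^{-2}$ over $[-\pi,\pi]^d$. The singularities of the integrand are isolated and of order four, so $I_5<\infty$. For $d\ge5$, the function $D$ is the average of its five-dimensional versions over all choices of five coordinates. Since $(1-|\cdot|)^{-2}$ is convex on $(-1,1)$, Jensen's inequality gives $I_d\le I_5$.

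For fixed $d$ and $x$, the right side of (4.1) is continuous in $\mathbf k$ and bounded uniformly in $L$. So Parseval's identity on $T$ and Fatou's lemma yield
$$\mu^2\sum_v\kappa(0,v)^2=q^2\sum_vK(0,v)^2\le I_5. \tag{4.5}$$
Keeping only the neighbors of $0$ gives $q\mu^2\nu^2\le I_5$. Hence $\mu=p-\mu\nu\ge\frac12-\sqrt{I_5/q}\ge\frac14$ for large $d$. Now (4.5) gives the required bound. ∎

**Corollary 4.4.** *Let $S\subset\mathbb Z^J$ be fixed and nonempty. Then*

(a) $M(S)=O(d^{-1/2})$ *and* $M(S)=O(d^{-\#S/4})$;

(b) *if $v\in\mathbb Z^J$ and $j\ge1$ are fixed and $w=v+\mathbf e_{J+1}+\dots+\mathbf e_{J+j}$, then $M(S+w)=O(d^{-j/2})$.*

**Proof.** Part (a) is trivial for a single point. Otherwise apply (4.2) and Lemma 4.3. For any fixed set, $R=O(d^{-1/4})$. The sum in (4.2) is $O(d^{-1/2})$ in general and $O(d^{-j/2})$ in the situation of (b). ∎

## 5. Asymptotic Expansion of the Entropy with Dimer Density $p$

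For $n\ge1$, let $\mathcal E_n$ be the ring of functions of $d$ and $p$ of the form
$$P(p,1/d)+O(d^{-n/2}),$$
where $P$ is a polynomial with rational coefficients. Put $\mathcal E:=\bigcap_n\mathcal E_n$. A member of $\mathcal E$ has a unique asymptotic series in $1/d$, uniform in $p$, whose coefficients are polynomials in $p$. Multiplying out the remainders gives the following rules.

- (R1) If $f_1,f_2\in\mathcal E_n$ are both $O(d^{-1/2})$, then $f_1f_2\in\mathcal E_{n+1}$.
- (R2) If $f_1\in\mathcal E_n$, $f_2\in\mathcal E_{n+1}$ and $f_2=O(d^{-1/2})$, then $f_1f_2\in\mathcal E_{n+1}$.

**Proposition 5.1.** *$M(U)\in\mathcal E$ for every fixed finite set $U$.*

**Proof.** We first derive a recursion. Let $S$ be fixed and nonempty, let $v\notin S$ be fixed, and choose $J$ with $S+v\subset\mathbb Z^J$. By (2.2) and linearity,
$$\langle\psi_S\rangle=\Bigl\langle\psi_S\,\sigma_v\Bigl(x+\sum_{w\sim v}\sigma_w\Bigr)\Bigr\rangle.$$
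By (2.1) and (4.4),
$$\sigma_v\Bigl(x+\sum_{w\sim v}\sigma_w\Bigr)=(1+\psi_v)\Bigl(1-\mu\nu+\frac\mu q\sum_{w\sim v}\psi_w\Bigr).$$
Consequently
$$M(S+v)=\mu\nu\bigl(M(S)+M(S+v)\bigr)-\frac\mu q\sum_{w\sim v}\langle\psi_S(1+\psi_v)\psi_w\rangle.$$

Put $v':=v+\mathbf e_{J+1}$. By symmetry, each of the $q-2J$ neighbors of $v$ outside $\mathbb Z^J$ contributes $M(S+v')+M(S\cup\{v,v'\})$ to the last sum. Each of the other $2J$ neighbors contributes an integer combination of moments of fixed sets; when $w\in S$ we use $\psi_w^2=-1-2\psi_w$. Thus
$$M(S+v)=\mu\Bigl(-M(S+v')-M(S\cup\{v,v'\})+\nu\bigl(M(S)+M(S+v)\bigr)+\frac Eq\Bigr). \tag{5.1}$$
Here $E$ is a finite linear combination of moments of fixed, possibly empty, sets. Its coefficients are integers independent of $d$ and $p$.

We prove by induction on $n$ that all $M(U)$ lie in $\mathcal E_n$. The case $n=1$ is Corollary 4.4(a). Assume the assertion for $n$. Then $\nu\in\mathcal E_n$ and $\nu=O(d^{-1/2})$, so $\mu=p/(1+\nu)\in\mathcal E_n$.

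To prove $M(U)\in\mathcal E_{n+1}$ we use downward induction on $\#U$. For $\#U\ge2n+2$ it follows from Corollary 4.4(a), and for $\#U\le1$ it is trivial. So let $U=S+v$ with $S$ nonempty, and assume the assertion for all fixed sets of larger cardinality.

All four terms in the outer parentheses of (5.1) are $O(d^{-1/2})$. The second is in $\mathcal E_{n+1}$ by the downward induction, the third by (R1), and the fourth by (R2). One more application of (R2) gives
$$M(S+v')\in\mathcal E_{n+1}\ \Longrightarrow\ M(S+v)\in\mathcal E_{n+1}.$$
The same implication holds with $(v,J)$ replaced by $(v',J+1)$, and so on. After $n+1$ steps it remains to show that $M(S+w)\in\mathcal E_{n+1}$ for $w=v+\mathbf e_{J+1}+\dots+\mathbf e_{J+n+1}$. This moment is $O(d^{-(n+1)/2})$ by Corollary 4.4(b), which completes both inductions. ∎

**Theorem 5.2.** *There are polynomials $c_1,c_2,\ldots$ with rational coefficients and constants $C_1,C_2,\ldots$ such that, for all $n\ge1$, $d\ge2$ and $p\in[0,1]$,*
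$$\Bigl|\lambda_d(p)-F_d(p)-\sum_{k=1}^n\frac{c_k(p)}{d^k}\Bigr|\le\frac{C_n}{d^{n+1}}.$$

**Proof.** We have $\nu\in\mathcal E$ by Proposition 5.1, and $\nu=O(d^{-1/2})$. Hence $\log(a/m^2)=\log(1+\nu)$ lies in $\mathcal E$, and its series has no term of order $d^0$. The remainders are uniform on $(0,1)$, so we may integrate in (2.5). Finitely many small values of $d$ are absorbed in $C_n$. ∎

## 6. The Coefficients of the Expansion

For each $d$, the function $\lambda_d(p)-F_d(p)$ has a Taylor series $\sum_{j\ge2}A_j(d)p^j$ at $p=0$, whose coefficients can be computed exactly from the Mayer series. Federbush proved its convergence for small $p$; see [BFP], where $A_j$ is denoted by $a_j$. The predicted expansions arise by formally rearranging this series in powers of $1/d$. We now justify the resulting coefficients, without assuming convergence at $p=1$.

**Theorem 6.1.** *Each $A_j(d)$ is a polynomial $\sum_kA_{jk}d^{-k}$ in $1/d$, and*
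$$c_k(p)=\sum_{j\le2k}A_{jk}\,p^j.$$

**Proof.** Put $y:=q/x^2$. By Theorem 2.1(b), on $T$ we have $p=\frac1n\sum_i\gamma_iy/(q+\gamma_iy)$, and $\frac1n\sum_i\gamma_i=q$. So $p=y+\cdots$ is analytic and bounded by $1$ in $|y|<1/8$. The same holds in the limit $L\to\infty$, and the Taylor coefficients converge.

The limiting coefficient of $x^{-2j}$ in $p$ is a multiple of the $j$th Mayer coefficient, which is a polynomial in $d$ of degree at most $j$ [BFP, Section II]. Hence the coefficient of $y^j$ is a polynomial in $1/d$. By the inverse function theorem,
$$\log\frac a{m^2}=\log\frac p{y(1-p)^2}$$
is analytic and bounded in a disc about $p=0$, with radius and bound independent of $d$. Its Taylor coefficients are polynomials in $1/d$. By (2.5), so are the $A_j(d)$.

Together with Theorem 5.2, this shows that for every $N$ and all small $p$,
$$\sum_{j\le N}A_j(d)p^j-\sum_{k\le N}c_k(p)d^{-k}=O(p^{N+1}+d^{-N-1}).$$
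The left side is a polynomial in $p$ and $1/d$. Substituting $p=\tau/d$, for each $\tau>0$, shows that its homogeneous parts of degree at most $N$ vanish. As $N$ is arbitrary, $A_{jk}$ is the coefficient of $p^j$ in $c_k$.

It remains to show that $A_{jk}=0$ for $j>2k$, that is, $A_j(d)=O(d^{-j/2})$. This property is noted in [FF, BFP], and we give a short proof. On $T$ put $\bar z(S):=z(S)/m^{\#S}$. Since $m^2=x^{-2}+\cdots$, each $\bar z(S)$ is a power series in $m^2$ with constant term $1$. For a path $P$ with ends $u\ne v$ and interior $S$, equation (2.3) becomes
$$\bar z(P)\bar z(S)=\bar z(S+u)\bar z(S+v)\pm\sum_Qm^{2l(Q)}\bar z(S\cup Q)^2,$$
where $l(Q)\ge1$ is the number of edges of $Q$. Every nonempty set appearing here is the vertex set of a path.

The number of $Q$ with $l$ edges is $O(d^{(l-1)/2})$. Indeed, at least one step uses a coordinate in which $u$ and $v$ differ, and every coordinate in which they agree is used either never or at least twice. Induction on $j\ge1$, and for given $j$ on $\#P$, now shows that the coefficient of $m^{2j}$ in $\bar z(P)$ is $O(d^{(j-1)/2})$. The constant depends only on $j$ and $\#P$.

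Taking $P$ to be an edge, we obtain $a/m^2=1+d^{-1/2}\varphi(\sqrt d\,m^2)$. Here $\varphi$ is a power series without constant term, each of whose coefficients is bounded in $d$ and $L$. By series inversion, $\log(a/m^2)=d^{-1/2}\varphi_1(\sqrt d\,a)$ for another such series $\varphi_1$. Substituting $a=p/2d$, letting $L\to\infty$ and using (2.5) gives $A_j(d)=O(d^{-j/2})$. ∎

The first Taylor coefficients are [FF, BFP]
$$A_2=\frac1{8d},\qquad A_3=\frac1{48d^2},\qquad A_4=\frac1{32d^2}-\frac5{192d^3},$$
$$A_5=\frac1{16d^3}-\frac{39}{640d^4},\qquad A_6=\frac1{24d^3}-\frac1{32d^4}-\frac{19}{1920d^5}.$$

**Corollary 6.2.** *Uniformly in $p\in[0,1]$,*
$$\lambda_d(p)=F_d(p)+\frac{p^2}{8d}+\frac{2p^3+3p^4}{96d^2}+\frac{-5p^4+12p^5+8p^6}{192d^3}+O(d^{-4}),$$
*and Federbush's series (1.2) is an asymptotic expansion of $\tilde h_d$ to all orders.*

The ten coefficients tabulated in [BFP] come from $A_2,\dots,A_{20}$ by the rule of Theorem 6.1. An expansion of $h_d$ was also derived formally there, and it too can now be justified.

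**Corollary 6.3.** *With $\delta:=(2d)^{-1/2}$, the difference $h_d-\frac12\log2d$ has an asymptotic expansion to all orders in $\delta$. In particular*
$$h_d=\frac12\log2d-\frac12+\delta-\frac{11}{24}\delta^3+O(\delta^4).$$

**Proof.** By (2.6), $h_d=\lambda_d(p)$ for the density $p$ corresponding to $x=1$. By (2.1) and (4.4), this density satisfies $1-p=\delta\sqrt{p/(1+\nu)}$. Since $\nu\in\mathcal E$, repeated substitution expands $(1-p)/\delta=1-\delta/2+\cdots$ to every order. Insert this in Theorem 5.2, using
$$F_d(p)=\frac12\log2d-(1-p)\log\frac{1-p}\delta-\frac p2\log p-\frac p2.\qquad∎$$

## 7. Numerical Results for Dimer Entropy in Three Dimensions

For $d=3$ we have $r=4$ and $b=2$. Separating the contribution of (1.1) from (3.5), we obtain
$$\tilde h_3\ge\frac12\log\frac{5^5}{6^4}+\frac12\int_0^1f(p)\,dp, \tag{7.1}$$
where
$$f(p):=-\log\Bigl(1-\frac p{6-p}\,(4g^2+32g^4)\Bigr),\qquad g=\frac p{3-p+\sqrt{(3-p)^2+p^2}}.$$

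The inverse function $p=6g/(1+2g-g^2)$ is increasing and concave for $0\le g\le1/4$. So $g$ is an increasing convex function of $p$. Sums and products of nonnegative increasing convex functions are again of this kind, and therefore $f$ is convex. Hence the midpoint rule gives a lower bound for its integral.

We divide $[0,0.7]$ into seven intervals of length $0.1$ and $[0.7,1]$ into six intervals of length $0.05$. Table 1 lists the values at the midpoints.

| $p$ | $g$ | $\lfloor10^5f\rfloor$ | $p$ | $g$ | $\lfloor10^5f\rfloor$ |
|---|---|---|---|---|---|
| 0.05 | 0.00847 | 0 | 0.725 | 0.15549 | 1598 |
| 0.15 | 0.02630 | 7 | 0.775 | 0.16917 | 2108 |
| 0.25 | 0.04536 | 36 | 0.825 | 0.18328 | 2755 |
| 0.35 | 0.06575 | 110 | 0.875 | 0.19783 | 3572 |
| 0.45 | 0.08756 | 264 | 0.925 | 0.21280 | 4601 |
| 0.55 | 0.11087 | 546 | 0.975 | 0.22820 | 5896 |
| 0.65 | 0.13575 | 1032 | | | |
| sum | | 1995 | sum | | 20530 |

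*Table 1: Midpoint values for (7.1). The values of $g$ are rounded for display only.*

Thus $\int_0^1f\ge10^{-5}(0.1\cdot1995+0.05\cdot20530)=0.01226$, and
$$\tilde h_3\ge0.440075+0.006130>0.4462.$$
This proves (1.3). With the upper bound of [He], we have
$$0.4462<\tilde h_3\le0.452130.$$
The computation reported in [Hu] replaces the right side by $0.452010$. With either upper bound, the previously known interval is shortened by more than $46\%$.

## References

[ACH] M. Abért, P. Csikvári and T. Hubai, Matching measure, Benjamini–Schramm limit, and the monomer-dimer free energy, *J. Stat. Phys.* 161 (2015), 16–34.

[BFLLS] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Lattice systems with a continuous symmetry III. Low temperature asymptotic expansion for the plane rotator model, *Comm. Math. Phys.* 78 (1981), 545–566.

[BFP] P. Butera, P. Federbush and M. Pernici, Higher order expansions for the entropy of a dimer or a monomer-dimer system on $d$-dimensional lattices, *Phys. Rev. E* 87 (2013), 062113.

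[Cs] P. Csikvári, Matchings in vertex-transitive bipartite graphs, *Israel J. Math.* 215 (2016), 99–134.

[Fe] P. Federbush, Computation of terms in the asymptotic expansion of dimer $\lambda_d$ for high dimension, *Phys. Lett. A* 374 (2009), 131–133.

[FF] P. Federbush and S. Friedland, An asymptotic expansion and recursive inequalities for the monomer-dimer problem, *J. Stat. Phys.* 143 (2011), 306–325.

[FP] S. Friedland and U. N. Peled, Theory of computation of multidimensional entropy with an application to the monomer-dimer problem, *Adv. Appl. Math.* 34 (2005), 486–522; arXiv:math/0402009.

[FILS] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I, *Comm. Math. Phys.* 62 (1978), 1–34.

[FSS] J. Fröhlich, B. Simon and T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, *Comm. Math. Phys.* 50 (1976), 79–95.

[GK] D. Gamarnik and D. Katz, Sequential cavity method for computing free energy and surface pressure, *J. Stat. Phys.* 137 (2009), 205–232.

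[Gu] L. Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844.

[Ha] J. M. Hammersley, Existence theorems and Monte Carlo methods for the monomer-dimer problem, in *Research Papers in Statistics: Festschrift for J. Neyman*, Wiley, London, 1966, 125–146.

[He] Q. He, A new upper bound on the dimer constant of $\mathbb Z^3$, arXiv:2607.28810.

[HL] O. J. Heilmann and E. H. Lieb, Theory of monomer-dimer systems, *Comm. Math. Phys.* 25 (1972), 190–232.

[Hu] Y. Huang et al., Epi: Towards a persistent, self-improving agent for autonomous research, arXiv:2610.24944, Appendix A.4.

[Lu] P. H. Lundow, Compression of transfer matrices, *Discrete Math.* 231 (2001), 321–329.

[Mi] H. Minc, An asymptotic solution of the multidimensional dimer problem, *Linear Multilinear Algebra* 8 (1980), 235–239.

[SS] M. Salmhofer and E. Seiler, Proof of chiral symmetry breaking in strongly coupled lattice gauge theory, *Comm. Math. Phys.* 139 (1991), 395–432; Erratum 146 (1992), 637.

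[Sch] A. Schrijver, Counting 1-factors in regular bipartite graphs, *J. Combin. Theory Ser. B* 72 (1998), 122–135.

[VVV] L. Vanderstraeten, B. Vanhecke and F. Verstraete, Residual entropies for three-dimensional frustrated spin systems with tensor networks, *Phys. Rev. E* 98 (2018), 042145.
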